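\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Global self-similar solutions for the 3D Muskat equation from cones of every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stable 3D Muskat equation for two fluids of equal viscosity. We prove that every circular cone $z=s|x|$, however steep, is the initial datum of a self-similar solution that is a smooth graph for all positive times. This was known for small $s$. For all $s$ outside a discrete set, we also construct self-similar solutions from every centrally symmetric cone close to $s|x|$. The main step is to show that the radial profiles remain strictly star-shaped about their tips as $s$ grows. It combines two reflection arguments for the stream function with a spectral comparison between the two sides of a cone.
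\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Muskat problem is the free boundary problem for two immiscible, incompressible fluids in a porous medium. It is parabolic when the heavier fluid lies below, so one may ask whether a singular interface becomes smooth at once. Cones are the basic test. They are invariant under the scaling of the problem, so no rescaling makes them small, and their evolution should be self-similar.

In this paper we construct such an evolution for all circular cones, and for an open set of centrally symmetric cones containing arbitrarily steep ones.

We first recall the equations. Write $X=(x,z)\in\R^2\times\R$. The interface $z=f(t,x)$ separates an upper region $\Omega_+$ from a lower region $\Omega_-$, with densities normalized by $\varrho_--\varrho_+=2$. The velocity and pressure satisfy
\begin{equation}\label{darcy}
u=-\nabla p-\varrho_\pm e_z,\qquad \nabla\cdot u=0\qquad\text{in }\Omega_\pm .
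\end{equation}
The pressure and the normal velocity are continuous, and the interface moves with the fluid. This gives the contour equation of \cite{CG}, which we write as in \cite{Cam}:
\begin{equation}\label{muskat}
\p_tf(x)=\frac1{2\pi}\int_{\R^2}\frac{f(y)-f(x)-(y-x)\cdot\nabla f(x)}{\big(|y-x|^2+(f(y)-f(x))^2\big)^{3/2}}\,dy .
\end{equation}
It is invariant under $f\mapsto\lambda^{-1}f(\lambda t,\lambda x)$. Its linearization at $0$ is $\p_tf+\Lambda f=0$, where $\Lambda=(-\Delta)^{1/2}$.

For an even function of linear growth, the integral in \eqref{muskat} may diverge at infinity, by an amount independent of $x$. If $M_R[f]$ denotes the right-hand side with the integral restricted to $|y|<R$, we therefore use
\[
\cM[f](x)=\lim_{R\to\infty}\big(M_R[f](x)-M_R[f](0)\big).
\]
The subtraction amounts to adding a uniform vertical flow, which is a symmetry of \eqref{darcy}. It does not change the equation for $\nabla f$. In the same spirit, the profile equation in \cite{Na} is solved after applying the Laplacian.

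\subsection{Previous works}\mbox{}

\medskip\noindent\textbf{Well-posedness.}
Local well-posedness for smooth data is proved in \cite{CG}. Global solutions in 3D are known under size conditions in the Wiener algebra \cite{CCGRS} and in $\dot H^2$ \cite{GL,AN}. Cameron \cite{Cam} treated data of sublinear growth and slope less than $5^{-1/2}$, for which he proved a comparison principle. The local theory of \cite{XCCHN} allows large slopes, but in 3D it requires the gradient to be close to its mollifications. Steep cones lie outside all these classes.

\medskip\noindent\textbf{Finite time singularity formation.}
Smooth graphs of large slope can overturn \cite{CCFGL}. It is therefore not clear in advance that a steep cone evolves as a graph.

\medskip\noindent\textbf{Self-similar solutions.}
Garc\'ia-Ju\'arez, G\'omez-Serrano, Nguyen and Pausader \cite{GGNP} constructed 2D self-similar solutions from small corners, and observed numerically that large corners are also smoothed. Small moving corners are treated in \cite{GGHP}. The closest work to ours is that of Na \cite{Na}. For sufficiently small $s$, he constructed a radial self-similar solution with datum $s|x|$. He showed that its profile is within $O(s^3)$, in critical and weighted norms, of the linear profile
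\[
k_s^{Lin}(x)=s\Big(\br x-1-\log\frac{1+\br x}2\Big),\qquad \br x=\sqrt{1+|x|^2},
\]
which we have normalized to vanish at $0$. Wan and Yang \cite{WY} treated small circular cones for the one-phase problem with surface tension.

\subsection{Main results}
The function $f(t,x)=tk(x/t)$ solves $\p_tf=\cM[f]$ exactly when
\begin{equation}\label{profile}
k-x\cdot\nabla k=\cM[k].
\end{equation}
In particular $k(0)=0$. For radial functions we write $k(x)=k(r)$, $r=|x|$.

\begin{maintheorem}\label{A}
For every $s\in\R$, equation \eqref{profile} has a radial solution $k_s\in C^\infty(\R^2)$ such that $tk_s(x/t)\to s|x|$ locally uniformly as $t\to0$. We have $k_{-s}=-k_s$, and the following hold for $s>0$.
\begin{enumerate}
\item $k_s''(0)>0$, and $k_s(r)/r$ increases strictly from $0$ to $s$.
\item As $r\to\infty$,
\[
k_s(r)=sr-\frac{s}{(1+s^2)^{3/2}}\log r+O(1),\qquad k_s'(r)=s+O(r^{-1}),\qquad k_s''(r)=O(r^{-2}).
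\]
\item For small $s$, $|\nabla^j(k_s-k_s^{Lin})|\lesssim s^3\br x^{-j}$ for $j=1,2$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{B}
Fix $\alpha\in(0,1)$. There is a closed discrete set $E\subset\R$, with $0\notin E$, such that for each $s\notin E$ there is $\varepsilon>0$ with the following property. Let $f_0$ be even and positively homogeneous of degree one, with $\|f_0-s\|_{C^{2,\alpha}(\mathbb S^1)}<\varepsilon$. Then \eqref{profile} has a smooth, globally Lipschitz solution $k$ with $tk(x/t)\to f_0$ locally uniformly as $t\to0$. In the space $\cX$ of Section \ref{prelim}, this solution is locally unique and depends analytically on $f_0$.
\end{maintheorem}

\noindent\textbf{Interpretation of the results.}
Each profile gives a classical solution of the free boundary problem \eqref{darcy} for $t>0$, with $|u|\lesssim\log(2+|X|/t)$; see Section \ref{fbp}. Theorem \ref{A} removes the smallness hypothesis in the existence theorem of \cite{Na}. Part (3) implies the $O(s^3)$ bound in $\dot W^{1,\infty}\cap\dot H^2$ obtained there. Theorem \ref{B} applies, for example, to elliptic cones of small eccentricity and arbitrarily large slope. We do not prove global uniqueness or convexity for large $s$, and we do not treat cones far from circular ones.

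\medskip\noindent\textbf{Challenges and ideas of the proof.}
We use continuation in $s$, as Jia and \v Sver\'ak \cite{JS} did for large self-similar Navier--Stokes flows. Continuation alone does not reach every cone. The gradient of the profile could blow up while $s$ stays bounded, by overturning or by forming a cusp on the axis. The comparison principle of \cite{Cam} is not available to prevent this.

We follow instead a qualitative property along the branch, as is customary in global bifurcation theory (see e.g.\ \cite{CWW}). The property is that $v=k-rk'$ is negative for $r>0$. It gives $0\le k\le sr$, which excludes a cusp. To show that it persists, we use the Stokes stream function $\psi$, as Alt and van Duijn \cite{AvD1,AvD2} did for stationary fresh and salt water interfaces. If $v(r_1)=0$, a cone with vertex at the tip osculates the interface at $r=r_1$. We estimate the mixed second derivative of $\psi$ there on each side, by reflections in the spirit of \cite{Ser}. The estimate on the inner side loses a term. Lemma \ref{cone} shows that the outer side gains more than this for every opening angle, which contradicts the jump relation for $\psi$. Curvature bounds then follow from a Liouville theorem, and Hopf's lemma excludes vertical tangents.

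\subsection{Outline of the paper}
Section \ref{prelim} contains function spaces and three basic lemmas. Sections \ref{fbp} and \ref{lin} treat the stream function and the linearized equation. In Section \ref{cont} we deduce both theorems from Propositions \ref{star} and \ref{compact}, which are proved in Sections \ref{secstar} and \ref{seccomp}.

\section{Preliminaries}\label{prelim}
Fix $\alpha\in(0,1)$ and put
\[
\|g\|_{C^{j,\alpha}_\gamma}=\sup_{x\in\R^2}\br x^{-\gamma}\|g(x+\br x\,\cdot)\|_{C^{j,\alpha}(B_{1/4})}.
\]
The norm of $C^j_\gamma$ is defined likewise. We use three Banach spaces of \emph{even functions vanishing at the origin}:
\[
\cZ=\{k\in C_1^{2,\alpha}\},\qquad \cY=\{v:\nabla v\in C_{-1}^{0,\alpha}\},\qquad \cX=\{k\in\cZ:\ k-x\cdot\nabla k\in\cY\}.
\]
We always write $v=k-x\cdot\nabla k$. Since $\p_t(tk(x/t))=v(x/t)$, each $k\in\cX$ has a cone $k_\infty(x)=\lim_{t\to0}tk(x/t)$, and
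\begin{equation}\label{tail}
k-k_\infty=\int_0^1v(x/t)\,dt,\qquad \frac{|k-k_\infty|}{\log(2+|x|)}+|x|\,|\nabla(k-k_\infty)|\lesssim\|v\|_{\cY}.
\end{equation}
Let $\cX_0=\{g\in\cX:g_\infty=0\}$. By \eqref{tail} and interpolation, $\cX_0$ embeds compactly in $C^2_1$. For $p\in\R^2$ let
\[
\Lambda_pw(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{w(x)-w(x+h)}{(|h|^2+(p\cdot h)^2)^{3/2}}\,dh .
\]
Its symbol is smooth and positive away from $0$, and homogeneous of degree one.

\begin{lemma}\label{M}
The map $\cM:\cZ\to\cY$ is real analytic and bounded on bounded sets. Uniformly for $k$ in bounded sets,
\begin{equation}\label{Mlog}
\cM[k](x)=-\frac1{2\pi}\int_{|y|<4\br x}\frac{k(y)\,dy}{(|y|^2+k(y)^2)^{3/2}}+O(1).
\end{equation}
Moreover, there is a vector field $b\in C^{0,\alpha}_0$, depending on $k$, such that for $g\in\cZ$
\begin{equation}\label{dM}
\p_i\big(d\cM[k]g\big)=-\Lambda_{\nabla k(x)}\p_ig+b\cdot\nabla\p_ig+R_i,\qquad \|R_i\|_{C^{0,\alpha}_{-1}}\lesssim\|g\|_{C^2_1}.
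\end{equation}
\end{lemma}
\begin{proof}
Fix $x_0$, put $\ell=\br{x_0}$ and $Y=(y,k(y))$, and let $|x-x_0|<\ell/4$. All norms are taken after the rescaling $k\mapsto\ell^{-1}k(\ell\,\cdot)$. The part $|y|<4\ell$ of $-M_R[k](0)$ is the constant displayed in \eqref{Mlog} at $x_0$. We show that the rest is bounded in $C^{1,\alpha}$.

For $|y|>4\ell$, add the odd function $y\cdot\nabla k(x)|Y|^{-3}$ to the difference of the integrands at $x$ and at $0$. The result is $O(\ell|y|^{-3})$. This part, and the part $|y|<4\ell$, $|y-x|\gtrsim\ell$, have the form $V(x,k(x))\cdot(-\nabla k(x),1)$, with $V$ smooth and uniformly bounded together with its derivatives. There remains
\[
\int\chi(h)\,(\delta_hk-h\cdot\nabla k)\,G\Big(\frac{\delta_hk}{|h|}\Big)\frac{dh}{|h|^3},\qquad \delta_hk=k(x+h)-k(x),\quad G(a)=\frac{(1+a^2)^{-3/2}}{2\pi},
\]
with $\chi$ a radial cutoff. Differentiate in $x_i$. If the derivative falls on $G$, the integrand has $C^\alpha$ norm $O(|h|^{-1})$. In the other term we use
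\[
\|\delta_h\p_ik-h\cdot\nabla\p_ik\|_{C^\alpha}+|h|^{-1}\|\delta_hk-h\cdot\nabla k\|_{C^\alpha}\lesssim|h|
\]
to replace the argument of $G$ by $h\cdot\nabla k/|h|$, with an error of the same size. This leaves a truncation of $-\Lambda_{\nabla k}\p_ik$, which is bounded in $C^\alpha$. These estimates persist for complex $k$ near a real one, so $\cM$ is analytic.

For \eqref{dM}, linearize and make the same replacement. Apart from $\Lambda_{\nabla k}\p_ig$, the terms containing $\nabla\p_ig(x)$ define $b$. The others are estimated using $\|\delta_h\nabla g\|_{C^\alpha}\lesssim|h|^{1-\alpha}\|g\|_{C^2}$, which produces at worst the integrable singularity $|h|^{-1-\alpha}$.
\end{proof}

On the half-plane $\{(r,z):r>0\}$ we write $\rho=\sqrt{r^2+z^2}$ and
\[
D=r\p_r+z\p_z,\qquad L=\p_r^2-r^{-1}\p_r+\p_z^2 .
\]
Then $LU=r^2\Delta_5(r^{-2}U)$, where $\Delta_5$ is the Laplacian on axisymmetric functions in $\R^4\times\R$. Also, $LU=0$ is equivalent to
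\begin{equation}\label{liou}
(\p_r^2+\p_z^2)\widetilde U=\frac3{4r^2}\widetilde U,\qquad \widetilde U=r^{-1/2}U.
\end{equation}
We call $U$ \emph{moderate} if $|U|\le C_\epsilon r^2\br\rho^\epsilon$ for every $\epsilon>0$.

\begin{lemma}\label{MP}
Let $\Omega$ be an open subset of the half-plane, contained in $\{z>0\}$ or in $\{z<Sr\}$ for some $S$. If $LU\le0$ in $\Omega$, $U\ge0$ on $\p\Omega\cap\{r>0\}$, and $U$ is bounded below by a moderate function, then $U\ge0$. If $\p\Omega\cap\{r>0\}$ is a $C^1$ curve, then moderate continuous data on it extend to a moderate solution of $LU=0$.
\end{lemma}
\begin{proof}
Regard $r^{-2}U$ as a function on $\R^5$. It is locally bounded below, and the axis is a polar set. The domain omits a solid cone, so for all small $\epsilon$ it carries a superharmonic function comparable to $1+\rho^\epsilon$. The Phragm\'en--Lindel\"of argument and Perron's method now apply.
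\end{proof}

\begin{lemma}\label{reg}
Let $\Sigma$ be a $C^{2,\alpha}$ hypersurface through $0\in\R^n$, $n\in\{2,3\}$, with normal $\nu$. Let $P_\pm$ be $C^{2,\alpha}$ up to $\Sigma$ on its two sides, and suppose that
\[
\Delta P_\pm+b\cdot\nabla P_\pm=c,\qquad\text{and on }\Sigma,\qquad \p_\nu P_\pm=0,\quad P_--P_+=\lambda z,
\]
with $b$ smooth and $c,\lambda$ constant. Assume that $|\lambda\nu_z|+|(\nabla P_++\nabla P_-)\cdot\xi|\ge\delta>0$ at $0$ for all unit tangent vectors $\xi$. Then $\Sigma$ and $P_\pm$ are smooth near $0$. The neighborhood and the bounds depend only on $\delta$, the $C^{2,\alpha}$ norms, and bounds for $b,c,\lambda$.
\end{lemma}
\begin{proof}
We flatten and reflect, following an idea of \cite{KNS}. After a rotation, $\Sigma=\{x_n=f(x')\}$ with $\nabla f(0)=0$. Extend $f$ to a harmonic $C^{2,\alpha}$ function on a half ball. Subtracting a multiple of $x_n$, we may assume that its full gradient vanishes at $0$. Put $p_\pm(y)=P_\pm(y',\pm y_n+f(y))$. Then $(p_+,p_-,f)$ solves a quasilinear boundary value problem in a small half ball. The principal part of its linearization at $0$ is
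\[
\Delta\dot p_\pm=\Delta\dot f=0,\qquad\text{and on }y_n=0,\qquad \pm\p_n\dot p_\pm=\nabla P_\pm(0)\cdot\nabla'\dot f,\quad \dot p_--\dot p_+=\lambda\nu_z\dot f.
\]
A nonzero solution proportional to $e^{i\xi\cdot y'-y_n}$, $|\xi|=1$, exists only if $\lambda\nu_z=i(\nabla P_++\nabla P_-)\cdot\xi$. So the complementing condition holds. The Schauder estimates of \cite{ADN}, applied repeatedly to difference quotients, give the claim.
\end{proof}

\section{Proof of the main results}
\subsection{The free boundary problem and the stream function}\label{fbp}
Let $k\in\cX$ solve \eqref{profile}. Let $\Sigma$ be its graph and $\nu$ the upward normal. With $Y=(y,k(y))$, put
\[
N(X)=\frac1{2\pi}\int\Big[\frac1{|X-Y|}-1_{|y|>1}\Big(\frac1{|Y|}+\frac{X\cdot Y}{|Y|^3}\Big)\Big]dy+cz,\qquad u=u_\pm=\nabla N\pm e_z\ \text{ in }\Omega_\pm .
\]
By the jump relations for the single layer potential, $u\cdot\nu$ is continuous. As $k$ is even, we can choose $c$ so that $u_\pm(0)=0$. Then $u\cdot(-\nabla k,1)=\cM[k]$ on $\Sigma$. Thus \eqref{profile} says that $u\cdot\nu=X\cdot\nu$, and $u(X/t)$ solves \eqref{darcy} with interface $tk(x/t)$. The functions $P_\pm=\frac12|X|^2-N\mp z$ satisfy $\nabla P_\pm=X-u_\pm$ and
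\begin{equation}\label{P}
\Delta P_\pm=3\ \text{ in }\Omega_\pm,\qquad \p_\nu P_\pm=0,\quad P_--P_+=2z\ \text{ on }\Sigma .
\end{equation}
Since $\nu_z>0$, Lemma \ref{reg} shows that $k$ is smooth and that $P_\pm$ are smooth up to $\Sigma$.

Suppose that, within distance $\sigma$ of two points $X$ and $X'$, the surface $\Sigma$ has bounded $C^{2,\alpha}$ norm at scale $\sigma$. Then
\begin{equation}\label{osc}
|u(X)-u(X')|\lesssim\log\big(2+|X-X'|/\sigma\big),\qquad \|u_\pm(X+\sigma\,\cdot)-u(X)\|_{C^{1,\alpha}(B_{1/2})}\lesssim1,
\end{equation}
where the last norm is taken in each phase. Indeed, the nearby part of $\Sigma$ is covered by the classical estimates for the single layer potential. For the rest it suffices that the measure $dy$ on $\Sigma$ gives mass at most $\pi R^2$ to each ball of radius $R$. In particular, $|u|\lesssim\log(2+|X|)$ and $|\nabla u_\pm|\lesssim\br X^{-1}$.

Now let $k$ be radial, and regard $\Sigma$ as a curve in the $(r,z)$ half-plane with tangent $\tau=(\cos\beta,\sin\beta)$. By \eqref{P},
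\begin{equation}\label{a}
\nabla P_\pm=a_\pm\tau,\qquad a_--a_+=2\sin\beta\qquad\text{on }\Sigma .
\end{equation}
Define the continuous function $\psi$ by $\p_r\psi=ru^z$, $\p_z\psi=-ru^r$, $\psi(0,z)=0$, and put
\[
\omega_\pm=r^{-1}\p_rP_\pm=1+r^{-2}\p_z\psi\qquad\text{in }\Omega_\pm.
\]
In each phase $L$ annihilates $\psi$, $D\psi$ and $r^2\omega_\pm$. On $\Sigma$ we have
\begin{equation}\label{bd}
\psi=\int_0^rv(r')r'\,dr',\qquad D\psi_\pm=r^2\omega_\pm v,\qquad r\omega_\pm=a_\pm\cos\beta,\qquad \p_\nu\psi_--\p_\nu\psi_+=2r\sin\beta .
\end{equation}
The first identity follows from $u^z-k'u^r=v$, the second from $D\psi=r(z\p_rP-r\p_zP)$, and the last from $\p_\nu\psi=-ru\cdot\tau$.

\begin{lemma}\label{signs}
Let $k\in\cX$ be a radial solution with $k_\infty=s|x|$ and $v\le0$. Then $0\le k\le sr$ and $k'\ge0$. Moreover $a_\pm\ge0$ on $\Sigma$, and $\omega_\pm\ge0$ and $D\psi\le0$ in $\Omega_\pm$. If $s>0$, then $k''(0)>0$.
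\end{lemma}
\begin{proof}
The first claims follow from $(k/r)'=-v/r^2$. By the bounds on $u$, the functions $\psi$, $D\psi$ and $r^2\omega_\pm$ are moderate. Put
\[
\Theta=\psi+r^2z-3\int_0^rk(r')r'\,dr'=\psi(r,z)-\psi(r,k(r))+r^2(z-k(r)).
\]
It vanishes on $\Sigma$, and $L\Theta=-3rk'\le0$ in $\Omega_+$. By Lemma \ref{MP}, $\Theta\ge0$ in $\Omega_+$. Hence $r^2\omega_+=\p_z\Theta\ge0$ on $\Sigma$, so $a_-\ge a_+\ge0$. Now \eqref{bd} and Lemma \ref{MP} give $\omega_\pm\ge0$, $D\psi\le0$ and $\psi\le0$ in both phases.

Let $s>0$. In each phase $r^{-2}\psi$ is a nonconstant harmonic function in $\R^5$, and it attains its maximum $0$ at the tip. Hopf's lemma gives $\omega_+(0)<1<\omega_-(0)$. Finally, $\omega_-(0)-\omega_+(0)=2k''(0)$ by \eqref{a} and \eqref{bd}.
\end{proof}

\subsection{Analysis of the linearized equation}\label{lin}
Put $\cL_kg=g-x\cdot\nabla g-d\cM[k]g$.

\begin{lemma}\label{fred}
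For every $k\in\cZ$, the operator $\cL_k:\cX_0\to\cY$ is Fredholm of index zero. The operator $\cL_0$ is invertible.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{semi}
\|g\|_{\cX}\lesssim\|\cL_kg\|_{\cY}+\|g\|_{C^2_1}.
\end{equation}
By \eqref{dM}, $w=\p_ig$ solves $\Lambda_{\nabla k}w-(x+b)\cdot\nabla w=h$, where $\|h\|_{C^{0,\alpha}_{-1}}$ is bounded by the right-hand side of \eqref{semi}. On bounded sets this is an elliptic equation of order one. For large $x$ consider $W(t,x)=w(x/t)$, $0<t\le1$, which solves
\[
\p_tW+\Lambda_{\nabla k(x/t)}W-b(x/t)\cdot\nabla W=t^{-1}h(x/t).
\]
On the annulus $\frac14<|x|<4$, the coefficients and the right-hand side are bounded in $C^\alpha$ uniformly in $t$, and $W\to0$ as $t\to0$ by \eqref{tail}.

In both equations, localize to small balls and freeze the coefficients in $x$. The frozen symbols are smooth, homogeneous of degree one, and have real part at least $c|\xi|$. On $L^\infty$ functions with frequencies $|\xi|\sim2^j$, the inverse therefore has norm $O(2^{-j})$, and the evolution over a time $t$ has norm $O(e^{-c'2^jt})$. So both gain one derivative in H\"older spaces. The freezing errors are absorbed, and the commutators with the cutoffs are controlled by $\|w\|_{C^1_0}$. This bounds $\|w\|_{C_0^{1,\alpha}}$, hence $\|g\|_\cZ$. The equation then bounds $\|g-x\cdot\nabla g\|_\cY$, and \eqref{semi} follows.

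Thus $\cL_{\theta k}$, $0\le\theta\le1$, is a continuous family of semi-Fredholm operators, and it remains to treat $\cL_0$. If $\cL_0g=0$, then $w=\p_ig$ tends to zero at infinity and $\Lambda w=x\cdot\nabla w$. The maximum principle gives $w=0$. Hence \eqref{semi} holds for $k=0$ without its last term. For even $h\in C_c^\infty$, the function $g=\int_0^1e^{-(1-t)\Lambda}[h(\cdot/t)]\,dt$ is smooth, satisfies $\nabla^jg=O(\br x^{-3-j})$, and solves $g-x\cdot\nabla g+\Lambda g=h$ (compare \cite{Na,WY}). So $\cL_0(g-g(0))=h-h(0)$. Every element of $\cY$ is a locally uniform limit of a bounded sequence of such functions $h-h(0)$. Passing to the limit shows that $\cL_0$ is onto.
\end{proof}

\subsection{Continuation in the slope}\label{cont}
Fix a smooth radial function $\chi$ that vanishes near $0$ and equals $1$ for $|x|\ge1$. For an even cone $f_0$ of class $C^{2,\alpha}$ on $\mathbb S^1$ and $g\in\cX_0$, put
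\[
k=\chi f_0+g,\qquad \cG(f_0,g)=k-x\cdot\nabla k-\cM[k]\in\cY.
\]
The map $\cG$ is analytic and odd, it commutes with rotations, and $\p_g\cG=\cL_k$. Let
\[
\cK=\{(s,g):\ s\ge0,\ g\text{ radial},\ \cG(s|x|,g)=0,\ v\le0\}.
\]
The following two propositions are proved in the next subsections.

\begin{proposition}\label{star}
If $(s,g)\in\cK$ and $s>0$, then $v(r)<0$ for all $r>0$.
\end{proposition}

\begin{proposition}\label{compact}
For every $S>0$, the set $\cK\cap\{s\le S\}$ is compact in $\R\times\cX_0$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
\textbf{Step 1.} By Lemma \ref{fred}, the solutions near $(0,0)$ with $f_0=s|x|$ form an odd analytic curve $s\mapsto k_s$ of radial functions. Its derivative at $0$ is the solution of the linearized equation with cone $|x|$, which is $k_1^{Lin}$ \cite[Lemma 3.3]{Na}. Hence $\|k_s-k_s^{Lin}\|_\cX\lesssim s^3$. Together with \eqref{tail} and $v'=-rk''$, this gives (3). Since $(k_s^{Lin})''=s/(\br r+\br r^2)$, we get $k_s''>0$, and so $v\le0$, for small $s>0$.

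By Lemma \ref{signs}, the only point of $\cK$ with $s=0$ is $(0,0)$. By Proposition \ref{compact}, $\cK$ therefore has exactly one point over each small $s$, and $\cL_k$ is invertible there.

\textbf{Step 2.} By \eqref{tail} and \eqref{Mlog}, radial solutions satisfy
\begin{equation}\label{vlog}
v(r)=-s(1+s^2)^{-3/2}\log\br r+O(1),
\end{equation}
uniformly for $(s,g)$ in bounded sets. It follows that every radial solution close to a point of $\cK$ with $s>0$ lies in $\cK$. Indeed, $v<0$ for small $r>0$ because $k''(0)>0$, for large $r$ by \eqref{vlog}, and in between by Proposition \ref{star}.

\textbf{Step 3.} We now use Dancer's analytic continuation argument \cite{Dan,BT}, in the form of a parity count. Let $\mathcal N\subset\cK$ be the set where $\cL_k:\cX_0\to\cY$ is invertible. Locally, $\mathcal N$ is an analytic graph over $s$.

Let $q\in\cK$ have $s>0$. By Step 2 and Lyapunov--Schmidt reduction in the radial subspace, $\cK$ near $q$ is the zero set $Z$ of a finite-dimensional analytic map. By Lemma \ref{fred}, $\mathcal N=Z\cap\{\delta\ne0\}$ near $q$, where $\delta$ is an analytic determinant. This set is semianalytic and of dimension at most one. So, in a punctured neighborhood of $q$, it consists of finitely many half-branches $\gamma((0,\epsilon))$, where $\gamma$ is analytic and injective on $(-\epsilon,\epsilon)$ and $\gamma(0)=q$; see \cite{BM,BT}. By the identity theorem, the opposite half-branch $\gamma((-\epsilon,0))$ also lies in $Z\cap\{\delta\neq0\}$ for small $\epsilon$. Hence the number of half-branches at $q$ is even.

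In particular $\overline{\mathcal N}\setminus\mathcal N$ is discrete, and by Proposition \ref{compact} it is finite for bounded $s$. Let $E_+$ be its set of slopes. For $s\notin E_+$, the number $n(s)$ of points of $\mathcal N$ over $s$ is finite and locally constant. For $s_0\in E_+$, the sum $n(s_0-)+n(s_0+)$ counts the half-branches at the points of $\overline{\mathcal N}$ over $s_0$, so it is even. By Step 1, $n(s)$ is odd for every $s\in(0,\infty)\setminus E_+$.

\textbf{Step 4.} By compactness, $\cK$ has a point over every $s\ge0$. Its profile is smooth. It satisfies (1) by Lemma \ref{signs} and Proposition \ref{star}, and (2) by \eqref{tail}, \eqref{vlog} and $v'=-rk''$. Negative slopes follow by oddness. This proves Theorem \ref{A}. Theorem \ref{B}, with $E=E_+\cup(-E_+)$, follows from the implicit function theorem at a point of $\mathcal N$ and the smoothness proved in Section \ref{fbp}.
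\end{proof}

\subsection{Strict star-shapedness}\label{secstar}
Let $\vartheta$ be the angle from the positive $z$-axis. Fix $\vartheta_0\in(0,\pi/2)$, and put
\[
\Gamma=\{\vartheta=\vartheta_0\},\qquad C_+=\{\vartheta<\vartheta_0\},\qquad C_-=\{\vartheta>\vartheta_0\}.
\]
Let $X_1$ be the point of $\Gamma$ with $\rho=1$. On either side of $\Gamma$ we use Cartesian coordinates $(\xi,\eta)$ centered at $X_1$, with $\xi$ increasing outward along $\Gamma$ and $\eta>0$ on that side. For a function $U$ on that side, set
\[
A(U)=\p_\eta U(X_1),\qquad B(U)=\p_\xi\p_\eta U(X_1).
\]

\begin{lemma}\label{cone}
Let $\phi\not\equiv0$ be a continuous moderate function on $\Gamma$ that vanishes for $\rho\le1$, is nondecreasing in $\rho$, and is $C^{2,1}$ near $X_1$. Let $U_\pm$ be the moderate solutions of $LU_\pm=0$ in $C_\pm$ with data $\phi$. Then
\[
B(U_-)-A(U_-)>\tfrac12A(U_+).
\]
\end{lemma}
\begin{proof}
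With $t=\log\rho$, equation \eqref{liou} reads $\p_t^2\widetilde U=H\widetilde U$, where $H=-\p_\vartheta^2+\frac3{4\sin^2\vartheta}$. On each of the intervals $(0,\vartheta_0)$ and $(\vartheta_0,\pi)$, let $\mu_j^2$ be the Dirichlet eigenvalues of $H$ and $e_j$ the normalized eigenfunctions. Put $d_j=e_j'(\vartheta_0)^2$. We write $\sum_+$ and $\sum_-$ for the sums belonging to $C_+$ and $C_-$, and $\mu_\pm$ for the smallest $\mu_j>0$ in each. We claim that
\begin{equation}\label{gap}
\mu_->\tfrac32\big(1-\mu_+^{-2}\big)^{-1}.
\end{equation}
Since $\sin\vartheta\le\vartheta$ and the first positive zero of the Bessel function $J_1$ exceeds $3.8$, we have $\epsilon:=\mu_+^{-2}\le\vartheta_0^2/14<1/5$. Next, $H-\frac94$ is conjugate to $-\Delta_{\mathbb S^4}$ on zonal functions. Put $c=\cos\vartheta$ and $c_0=\cos\vartheta_0$. The function $w=(c_0-c)/(1-c)$ is positive for $\vartheta>\vartheta_0$, and
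\[
\frac{-\Delta_{\mathbb S^4}w}{w}=\frac{2(1-c_0)}{c_0-c}\ge2\tan^2\frac{\vartheta_0}2\ge\frac{\vartheta_0^2}2 .
\]
By Barta's inequality, $\mu_-^2\ge\frac94+\frac12\vartheta_0^2>\frac94(1+3\epsilon)\ge\frac94(1-\epsilon)^{-2}$. This is \eqref{gap}.

The Green function of each strip is $\sum(2\mu_j)^{-1}e^{-\mu_j|t-t'|}e_j(\vartheta)e_j(\vartheta')$. Hence, at the point of $\Gamma$ with $\log\rho=t<0$,
\[
e^{t/2}\p_\eta U_\pm=\int_0^\infty\sum\nolimits_\pm\frac{d_j}{2\mu_j}\,e^{-\mu_j(t'-t)}e^{-t'/2}\phi(t')\,dt'.
\]
Let $t\uparrow0$ in this identity and in its derivative, and write $\phi(t')=\int_0^{t'}d\phi$. All terms are positive, and we obtain
\begin{align*}
2\big(B(U_-)-A(U_-)\big)&=\int_0^\infty\sum\nolimits_-d_j\,\frac{\mu_j-\frac32}{\mu_j(\mu_j+\frac12)}\,e^{-\mu_jt}\;e^{-t/2}d\phi(t),\\
A(U_+)&=\int_0^\infty\sum\nolimits_+d_j\,\frac{1}{2\mu_j(\mu_j+\frac12)}\,e^{-\mu_jt}\;e^{-t/2}d\phi(t).
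\end{align*}
Put $\gamma=2\mu_+^2$. Using \eqref{gap} for the first inequality, we have
\[
\frac{\mu-\frac32}{\mu(\mu+\frac12)}>\frac1{\mu+\gamma}\quad(\mu\ge\mu_-),\qquad\qquad \frac1{\mu+\gamma}\ge\frac1{2\mu(\mu+\frac12)}\quad(\mu\ge\mu_+).
\]
It therefore suffices to prove, for $t>0$, that
\begin{equation}\label{dom}
\sum\nolimits_-\frac{d_je^{-\mu_jt}}{\mu_j+\gamma}\ \ge\ \sum\nolimits_+\frac{d_je^{-\mu_jt}}{\mu_j+\gamma}.
\end{equation}
Reflection about $\vartheta_0$ maps $(0,\vartheta_0)$ into $(\vartheta_0,\pi)$ and lowers the potential, since $\sin(\vartheta_0+\theta)\ge\sin(\vartheta_0-\theta)$. So the Dirichlet heat kernel of the second interval dominates the reflected kernel of the first. Letting both points tend to $\vartheta_0$ gives $\sum_-d_je^{-\mu_j^2\sigma}\ge\sum_+d_je^{-\mu_j^2\sigma}$ for all $\sigma>0$. The function $e^{-\mu t}/(\mu+\gamma)$ is completely monotone in $\mu^2$, so it is a positive superposition of the functions $e^{-\mu^2\sigma}$. This proves \eqref{dom}.
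\end{proof}

\begin{proof}[Proof of Proposition \ref{star}]
Suppose that $v(r_1)=0$ for some $r_1>0$. Then $v'(r_1)=0$, so $k''(r_1)=0$. Put $X_1=(r_1,k(r_1))$ and $m=k(r_1)/r_1$. Then $0<m<s$, by Lemma \ref{signs} and \eqref{vlog}. We rescale lengths by $|X_1|$ and $\psi$ by $|X_1|^3$, so that $|X_1|=1$. This preserves the first identity in \eqref{bd} and changes only the positive constant in the last.

Let $\Gamma=\{z=mr\}$. The arc $\Sigma\cap\{r<r_1\}$ lies in $\overline{C_-}\cap\{\rho<1\}$, and the arc $\Sigma_1=\Sigma\cap\{r>r_1\}$ lies in $\overline{C_+}\cap\{\rho>1\}$. Put
\[
F=\psi(X_1)-\psi,\qquad F_\pm=F|_{\Omega_\pm}.
\]
This is a nonpositive constant plus a moderate function. By \eqref{bd}, $LF\ge0$ in the sense of distributions, with equality off $\Sigma$. By Lemma \ref{signs}, $F$ is nondecreasing along rays from the origin. On $\Sigma$ we have $F=\int_{r_1}^r r'^3\,d(k/r')$, so
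\begin{equation}\label{data}
r_1^3\,\frac{z-mr}r\le F\le r^2(z-mr)\qquad\text{on }\Sigma_1 .
\end{equation}
Differentiating the last identity in \eqref{bd} along $\Sigma$ at $X_1$, where the curvature vanishes, gives
\begin{equation}\label{key}
B(F_+)+B(F_-)=A(F_+)+A(F_-).
\end{equation}
We will contradict \eqref{key}.

Both $k-mr$ and $F|_\Sigma$ are $O(|r-r_1|^3)$. Hence the domains and boundary data below are $C^{2,1}$ near $X_1$, and each solution $U$ that occurs has an expansion
\begin{equation}\label{taylor}
U=A(U)\eta+B(U)\xi\eta+c\,\eta^2+o(\xi^2+\eta^2).
\end{equation}
The function $\phi=\max(F,0)|_\Gamma$ satisfies the hypotheses of Lemma \ref{cone}. It is nonzero because $\Gamma$ eventually lies in $\Omega_-$, where $DF>0$ by the strong maximum principle. Let $U_\pm$ be as in that lemma. By Lemma \ref{MP}, $F\le U_\pm$ in $C_\pm$. In particular,
\begin{equation}\label{AU}
A(F_+)\le A(U_+).
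\end{equation}

\textbf{Step 1: the outer side.} The function $Q=U_--F$ is nonnegative in $C_-$. It satisfies $LQ\le0$, with equality for $\rho>1$, and it vanishes on $\Gamma\cap\{\rho\ge1\}$. The Kelvin transform in $\R^5$ shows that
\[
Q^\sharp(X)=\rho\,Q(X/\rho^2)-Q(X)
\]
satisfies $LQ^\sharp\le0$ in $C_-\cap\{\rho>1\}$. Its boundary values are nonnegative, and it equals $|\psi(X_1)|(\rho-1)$ plus a moderate function. So $Q^\sharp\ge0$. At the point with $\log\rho=\vartheta-\vartheta_0=\epsilon$, \eqref{taylor} gives $Q^\sharp=-(A(Q)+2B(Q))\epsilon^2+o(\epsilon^2)$. Since $A(Q)\ge0$, it follows that $B(Q)\le A(Q)$. By Lemma \ref{cone} and \eqref{AU},
\begin{equation}\label{outer}
B(F_-)-A(F_-)\ge B(U_-)-A(U_-)>\tfrac12A(F_+).
\end{equation}

\textbf{Step 2: the inner side.} Let $\Omega'=\Omega_+\cap C_+$. Its boundary in $\{r>0\}$ consists of $\Sigma_1$ and $\Gamma_0=\Gamma\cap\{\rho\le1\}$. Let $G$ be the moderate solution of $LG=0$ in $\Omega'$ with $G=F$ on $\Sigma_1$ and $G=0$ on $\Gamma_0$. Put $J=G-F$.

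The function $J$ vanishes on $\Sigma_1$, and on $\Gamma_0$ it is nonnegative and nonincreasing in $\rho$. So $J\ge0$. For $\lambda>1$ we have $\lambda^{-1}\Omega'\subset\Omega'$, and Lemma \ref{MP} on this smaller domain gives $J(X)\ge J(\lambda X)$. Thus $DJ\le0$, with equality at $X_1$. Taking the normal derivative,
\begin{equation}\label{J}
B(J)\le-A(J)\le0.
\end{equation}

Since $L(r^2(z-mr))=-3mr\le0$, \eqref{data} and Lemma \ref{MP} give
\begin{equation}\label{G}
0\le G\le r^2(z-mr)\qquad\text{in }\Omega'.
\end{equation}
Let $X^*=(r^*,z^*)$ be the reflection of $X$ in the line $\xi=0$, and let $\mathcal R=\{X\in\Omega':\xi>0,\ r^*>0\}$. This set is bounded, and its reflection lies in $\Omega'$. On $\overline{\mathcal R}$ we have
\[
z^*-mr^*=z-mr,\qquad r^*\le r,\qquad r+r^*\le2r_1,\qquad\text{hence}\qquad rr^*\le r_1^2 .
\]
Put $\widetilde G=r^{-1/2}G$ and $W(X)=\widetilde G(X)-\widetilde G(X^*)$. By \eqref{liou},
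\[
\Big(\p_r^2+\p_z^2-\frac3{4r^2}\Big)W=\frac34\Big(\frac1{r^2}-\frac1{(r^*)^2}\Big)\widetilde G(X^*)\le0\qquad\text{in }\mathcal R.
\]
We have $W=0$ where $\xi=0$, and $W\ge0$ where $r^*=0$. On $\Sigma_1\cap\p\mathcal R$, \eqref{data} and \eqref{G} give
\[
W\ge\big(r_1^3r^{-3/2}-(r^*)^{3/2}\big)(z-mr)\ge0 .
\]
So $W\ge0$ in $\mathcal R$. Evaluating at $\xi=\eta=\epsilon$ and letting $\epsilon\to0$, we get $\p_\xi\p_\eta\widetilde G(X_1)\ge0$, that is, $B(G)\ge\frac12A(G)$. Together with \eqref{J}, this gives $B(F_+)\ge\frac12A(G)\ge\frac12A(F_+)$. Hence
\[
B(F_+)-A(F_+)\ge-\tfrac12A(F_+).
\]
Adding this to \eqref{outer} contradicts \eqref{key}.
\end{proof}

\subsection{A priori estimates}\label{seccomp}
We begin with a Liouville theorem for the planar problem that arises under blow-up.

\begin{lemma}\label{liouville}
Let $\Sigma\subset\R^2$ be a complete $C^2$ curve with tangent $\tau=(\cos\beta,\sin\beta)$, $0\le\beta\le\pi/2$. On its two sides let $w_\pm$ be divergence-free and curl-free fields, $C^1$ up to $\Sigma$, with $|w_\pm|\lesssim\log(2+|X|)$. Suppose that $w_\pm=a_\pm\tau$ on $\Sigma$, where $a_+\ge0$ and $a_--a_+=\lambda\sin\beta$ for a constant $\lambda>0$. Then $\Sigma$ is a line.
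\end{lemma}
\begin{proof}
Each side omits a quadrant. By the Phragm\'en--Lindel\"of principle, both components of $w_\pm$ are nonnegative. If $w_-\equiv0$, then $\beta\equiv0$. If $w_+\equiv0$, we omit the terms with $w_+$ below. A field $w_\pm\not\equiv0$ has no interior zero. Its stream function, normalized to vanish on $\Sigma$, has a strict sign, so by Hopf's lemma $w_\pm$ has no zero on $\Sigma$ either.

We can thus write $w_\pm=ae^{i\beta}$ on each closed side, with $\log a-i\beta$ holomorphic. Then $da\wedge d\beta=-a|\nabla\beta|^2dX$. For $\epsilon>0$, the bounded harmonic function $\operatorname{Im}(\overline{w_-}+\epsilon)^{-1}$ is at most $\sin\beta/a_-\le1/\lambda$ on $\Sigma$. Letting $\epsilon\to0$, we get $\lambda\sin\beta\le a$ throughout the lower side.

Center the discs $B_R$ on $\Sigma$, so that $\p B_R$ meets $\Sigma$ at exactly two points, and put $I(R)=\int_{B_R}a|\nabla\beta|^2$. Apply Stokes' theorem to $a\,d\beta$ on both sides. The interface terms add up to $\pm\lambda\int\sin\beta\,d\beta$. This form is exact, so we may integrate it along the lower arc of $\p B_R$ instead. Therefore, for $R\ge2$,
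\[
I(R)\le2\int_{\p B_R}a|\nabla\beta|\lesssim\big(R\log R\;I'(R)\big)^{1/2}.
\]
If $I\not\equiv0$, then $(-1/I)'\gtrsim1/(R\log R)$ for large $R$, which is impossible. So $\beta$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
All constants may depend on $S$. By Lemma \ref{signs}, the curves $\Sigma$ are monotone and lie in $\{0\le z\le Sr\}$. In particular they are uniformly Lipschitz graphs over the diagonal. A dot denotes the derivative in arc length, and $\kappa=\dot\beta$.

\textbf{Step 1: curvature.} We show that $q:=|\kappa|+|\dot\kappa|^{1/2}\lesssim\br\rho^{-1}$. Otherwise there are solutions and points $X_j'$ with $\br{X_j'}q(X_j')\to\infty$. Let $X_j$ maximize $q(X)\big(\frac12\br{X_j'}-|X-X_j'|\big)$, and put $\sigma_j=1/q(X_j)$. Then $\sigma_j/\br{X_j}\to0$, and $q\le2/\sigma_j$ on $B(X_j,R_j\sigma_j)$ with $R_j\to\infty$. After magnification by $1/\sigma_j$, the surfaces are locally bounded in $C^{2,1}$, and \eqref{osc} applies. We pass to subsequences freely.

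Suppose first that $|X_j|/\sigma_j$ is bounded. Then $\sigma_j\to0$, and we magnify about the tip. The fields $u(\sigma_j\,\cdot)$ converge in each phase to a field of logarithmic growth. Since $u\cdot\nu=X\cdot\nu$ before magnification, the limit is tangent to the limit surface. Its stream function is moderate and vanishes on the interface, so it is zero by Lemma \ref{MP}. The jump relation gives $\sin\beta=0$, and the limit surface is a horizontal plane. Lemma \ref{reg}, with $n=3$ and $\lambda=2$, now applies uniformly to $\sigma_j^{-1}P_\pm(\sigma_j\,\cdot)$. So the convergence is in $C^3$ near $X_j/\sigma_j$. This contradicts $\sigma_jq(X_j)=1$.

Suppose next that $|X_j|/\sigma_j\to\infty$. Then $r_j/\sigma_j\to\infty$, where $r_j$ is the radial coordinate of $X_j$. Put $T_j=1+a_-(X_j)$. We claim that $\sigma_j/T_j\to0$. This is clear if $\sigma_j\to0$. If $\sigma_j\gtrsim1$, apply \eqref{osc} to $X_j$ and its mirror image across the axis. This gives $T_j\ge r_j-|u_-^r(X_j)|\ge r_j-C\log(r_j/\sigma_j)$, and the claim follows.

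In the meridian plane put $w_\pm^j=T_j^{-1}\nabla P_\pm(X_j+\sigma_j\,\cdot)$ and $\lambda_j=2/T_j$. By \eqref{osc},
\[
|w^j_\pm(X)-w^j_-(0)|\le T_j^{-1}\big(\sigma_j|X|+C\log(2+|X|)\big).
\]
These fields are curl-free, and their planar divergence tends to zero by \eqref{P}. If $\lambda_j\to0$, they converge to a constant unit vector tangent to the limit curve. Otherwise Lemma \ref{liouville} applies to the limit. In both cases the limit curve is a line. Since $a_+\ge0$ and $a_-\ge2\sin\beta$, we have
\[
\lambda_j\cos\beta+\frac{a_++a_-}{T_j}\ge\frac{\max(2,a_-)}{1+a_-}\ge\frac23\qquad\text{at }X_j.
\]
So Lemma \ref{reg} applies uniformly with $n=2$, and we reach the same contradiction.

\textbf{Step 2: slope.} By Step 1 and \eqref{osc}, $|u|\lesssim\log(2+\rho)$ uniformly. Since $X\cdot\nu=u\cdot\nu$, the angle between $\tau$ and $X$ tends to zero uniformly as $\rho\to\infty$. As $k\le Sr$, the slope is uniformly bounded outside a fixed ball. By Step 1 it is also uniformly bounded near the tip.

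If it were unbounded in between, some limit of solutions would have a vertical tangent at a point $X_*$ with $r>0$. The limit satisfies \eqref{P} and \eqref{a}, with $P_\pm\in C^{2,\alpha}$. The functions $\omega_\pm=r^{-1}\p_rP_\pm$ are nonnegative, harmonic in $\R^5$, and zero at $X_*$. Neither vanishes identically, because $\omega_\pm=1+O(r^{-1}\log(2+\rho))$. By Hopf's lemma,
\[
\p_r^2P_+(X_*)<0<\p_r^2P_-(X_*).
\]
But at $X_*$ we have $\p_r^2P_\pm=3-\p_z^2P_\pm=3-\dot a_\pm$ and $\dot a_--\dot a_+=2\kappa\cos\beta=0$. This is a contradiction.

\textbf{Step 3: conclusion.} By Steps 1 and 2, the profiles are bounded in $C^{2,\alpha'}_1$ for $\alpha<\alpha'<1$. By Lemma \ref{M}, $v=\cM[k]$ is bounded in $\cY$. So $|g|\lesssim\log(2+|x|)$ uniformly, by \eqref{tail}. By interpolation, every sequence of profiles has a subsequence that converges in $\cZ$. Then $v=\cM[k]$ converges in $\cY$, so the convergence holds in $\cX$. Since $\cK$ is closed, the proof is complete.
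\end{proof}

\end{document}
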